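\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title[Balayage of finite genus and the Green potential]
{Balayage of finite genus onto a system of rays by means of the Green potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

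\begin{abstract}
Khabibullin, Shmeleva and Abdullina proved that a $\delta$-subharmonic function
of finite order can be swept onto any closed system of rays without raising its
order, with an explicit Riesz charge and explicit growth bounds. We give a short
proof. The swept function is the original one plus a Green potential, in whose
kernel the first Taylor terms are deleted. One splitting of this potential gives
the Riesz charge and all the bounds, for all complementary angles at once. In
several cases the bounds improve by a logarithmic factor. The criterion for
completely regular growth on one ray follows.

Bibliography: 13 titles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Origins and subject of the paper}

Let $S\subset\CC$ be a closed union of rays issuing from the origin. A
\emph{balayage} of a $\delta$-subharmonic function $v$ onto $S$ is a
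$\delta$-subharmonic function on $\CC$ that is harmonic off $S$ and equals $v$ on
$S$ outside a polar set. Classical balayage was developed in this setting in
\cite{Kha91} and \cite{KhI}. For a function of order $p$ it needs an extra
condition in each complementary angle of opening at least $\pi/p$. The main
result of Khabibullin, Shmeleva and Abdullina
\cite[Theorems 6, 7, Remark 4.2]{KhII} removes this restriction, by replacing
harmonic measure with a signed \emph{harmonic charge of finite genus}.

Their proof is carried out in a half-plane. It uses estimates of the harmonic
charge of intervals, the local estimates of classical balayage from \cite{KhI}, a
theorem on repeated integrals, and a residue computation showing that the
harmonic charge reproduces the Weierstrass--Hadamard kernel. The computations for
a general angle are omitted there. The later papers \cite{KhIII}, \cite{Kh22}
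rely on this theorem, and we know of no other complete proof.

We prove it below as Theorem~\ref{th:main}, for an arbitrary $S$. The balayage is
$v+V$, where $V$ is a modified Green potential of $\CC\setminus S$, extended by
zero to $S$. Agreement with $v$ on $S$ is then built into the construction, and
the harmonic charge appears as the boundary part of the Laplacian of the kernel.
All growth estimates come from summing a geometric series. The whole proof
consists of Propositions~\ref{pr:g} and~\ref{pr:split} and the three steps in
Subsection~\ref{ss:main}. It uses no result of \cite{KhI} or \cite{KhII}.

The ingredients are classical. Sweeping a function by adding its Green potential
is the standard description of balayage. In a half-plane our kernel is minus the
logarithm of the modulus of Nevanlinna's primary factor \cite{Nev},
\cite[Ch.~1]{Gov}. Deleting initial terms from the expansion of a kernel is also
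the usual way to solve Dirichlet problems with growing data; see \cite{FS} for
the half-plane and \cite{YM} for cones. A resemblance between the harmonic charge
and the kernels of \cite{Gov} is noted in \cite[1.1]{KhII}. Our contribution is to
turn that resemblance into an identity, formula \eqref{GO} below, and to base
the proof on it.

Subsection~\ref{ss:ray} states the results for one ray. Subsections~\ref{ss:akh}
and~\ref{ss:rayproof} derive them and are not needed for Theorem~\ref{th:main}.

\subsection{Balayage onto $\RR^+$}\label{ss:ray}

Write $D(r):=\{|z|<r\}$ and fix $p>0$. A subharmonic function $u$ is of
\emph{finite type} at order $p$ if $u(z)\leq O(|z|^p)$ as $z\to\infty$. A charge
(real Radon measure) $\nu$ is of finite type if $|\nu|(D(r))=O(r^p)$.

Let $\nu$ be of finite type and vanish on $D(r_0)$, where $r_0>0$. Put $q:=[2p]$.
The balayage of genus $q$ of $\nu$ onto $\RR^+:=[0,+\infty)$ is the charge on
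$\RR^+$ with distribution function
\begin{equation}\label{n}
n(x):=\nu([0,x])+\frac1\pi\int_{\CC\setminus\RR^+}\int_{-\sqrt x}^{\sqrt x}
\Im\frac{t^q}{(\sqrt\zeta)^q\,(t-\sqrt\zeta)}\dd t\dd\nu(\zeta),
\qquad \Im\sqrt\zeta>0 .
\end{equation}

\begin{thA}[cf.\ {\cite[Theorem A2]{KhII}}]
Let $v$ be a difference of two subharmonic functions of finite type at order $p$
that are harmonic in $D(r_0)$, and let $\nu$ be its Riesz charge. Then $v$ has a
balayage $v_+-v_-$ onto $\RR^+$ with Riesz charge \eqref{n}, where $v_\pm$ are
subharmonic on $\CC$ and harmonic off $\RR^+$. Moreover:
\begin{enumerate}[{\rm (i)}]
\item $v_\pm(z)\leq O(|z|^p\log|z|)$ for every $p$;
\item if $2p\notin\NN$, then $v_\pm$ are of finite type at order $p$;
\item if $2p$ is odd, then the conditions
\[
\int_{D(r)\setminus\RR^+}\Im\zeta^{-p}\dd\nu(\zeta)=O(1)
\quad\text{and}\quad
\int_{r_0}^r\frac{v(t)}{t^{p+1}}\dd t=O(1),\qquad r\to+\infty,
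\]
are equivalent, and under them $v_\pm$ are of finite type at order $p$.
\end{enumerate}
\end{thA}

The bounds in (i) and (iii) are smaller by a factor $\log|z|$ than those in
\cite{KhII}. As in that paper, $v$ has \emph{completely regular growth} on
$\RR^+$ if $x^{-p}v(x)$ has a finite limit as $x\to+\infty$ outside a set of zero
relative linear measure.

\begin{thB}[{\cite[Theorems A4 and 9]{KhII}}]
Let $v$ be subharmonic, of finite type at order $p$, and harmonic in $D(r_0)$.
Define $n$ by \eqref{n} from its Riesz measure. Then $v$ has completely regular
growth on $\RR^+$ if and only if
\[
x^{[p]+1-p}\;\pv\int_0^{+\infty}\frac{n(t)}{t^{[p]+1}(x-t)}\dd t
\]
has a finite limit as $x\to+\infty$ outside a set of zero relative linear measure.
\end{thB}

\subsection{Conventions and classical facts}

Subharmonic functions are assumed not identically $-\infty$. A
$\delta$-subharmonic function $v$ is a difference of two of them. It is defined
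\emph{quasi-everywhere} (q.e.), that is, outside a polar set, and its Riesz
charge is $\frac1{2\pi}\Delta v$. Polar sets have zero length on lines and
circles. We write $C_f(r)$ for the mean of $f$ over the circle $|z|=r$. Besides
Green's formula and the elementary properties of harmonic and subharmonic
functions, we use three textbook facts.

\begin{enumerate}[(F1)]
\item (Weyl's lemma \cite[\S3.7]{Rans}.) A $\delta$-subharmonic function on a
disc with zero Riesz charge equals a harmonic function q.e.

\item (\cite[Theorem 2.4.8]{Rans}.) Let $s_\zeta(z)$ be jointly measurable,
subharmonic in $z$, and locally bounded above in $z$ uniformly in $\zeta$. Then
its integral against a finite positive measure in $\zeta$ is subharmonic or
identically $-\infty$.

\item (Borel's estimate \cite[\S4.2]{HK}, \cite[\S2.9]{Az}.) Let $m:=[p]$ and
\[
K_m(z,\zeta):=\log\Bigl|1-\frac z\zeta\Bigr|+\Re\sum_{k=1}^m\frac{z^k}{k\zeta^k}.
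\]
Let $\mu\geq0$ and $\mu(D(r))=O(r^p\log^a r)$, where $a\in\{0,1\}$. Then the
canonical potential
\[
u_\mu(z):=\int_{D(1)}\log|z-\zeta|\dd\mu(\zeta)
+\int_{\CC\setminus D(1)}K_m(z,\zeta)\dd\mu(\zeta)
\]
is subharmonic with Riesz measure $\mu$. For $|z|=r\to+\infty$ it is at most
\[
O\Bigl(\log r+r^m\!\int_1^r\frac{\mu(D(t))}{t^{m+1}}\dd t
+r^{m+1}\!\int_r^{+\infty}\frac{\mu(D(t))}{t^{m+2}}\dd t\Bigr),
\]
which is $O(r^p\log^ar)$ if $p\notin\NN$ and $O(r^p\log^{a+1}r)$ if $p\in\NN$.
\end{enumerate}

\section{The Green function and the harmonic charge of finite genus}

\subsection{The Green function of $\CC\setminus S$}

Let $S\neq\CC$ be a closed system of rays containing at least one ray. Each
component of $\CC\setminus S$ is an angle $A=\{\alpha<\arg z<\beta\}$. The map
\[
z\mapsto\tilde z:=(ze^{-i\alpha})^{\kappa_A},\qquad
\kappa_A:=\frac{\pi}{\beta-\alpha}\geq\frac12,
\]
sends $A$ onto the upper half-plane. Its inverse extends continuously to a map
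$\RR\to\partial A\subset S$. Denote by $[f(t)\dd t]_A$ the image of the charge
$f(t)\dd t$ under this map. If $\beta-\alpha=2\pi$, the two half-axes go to the
same ray and their contributions add.

The Green function and the harmonic measure are
\[
g(z,\zeta):=\log\biggl|\frac{\tilde z-\overline{\tilde\zeta}}{\tilde z-\tilde\zeta}\biggr|,
\qquad
\omega_\zeta:=\Bigl[\frac1\pi\Im\frac1{t-\tilde\zeta}\dd t\Bigr]_A,
\qquad z,\zeta\in A .
\]
We put $g(z,\zeta):=0$ whenever $z$ and $\zeta$ do not lie in a common component,
and $\omega_\zeta:=\delta_\zeta$ for $\zeta\in S$.

A \emph{mode} is a pair $j=(A,k)$ with $k\in\NN$. Its \emph{exponent} is
$\lambda_j:=k\kappa_A$. The openings of the angles sum to at most $2\pi$, so only
finitely many exponents lie below any given bound. For $z,\zeta\in A$ put
\[
h_j(z):=\Im\tilde z^{\,k},\qquad
a_j(\zeta):=-\frac2k\Im\tilde\zeta^{-k},\qquad
\sigma_j:=\Bigl[\frac{k\,t^{k-1}}{2\pi}\dd t\Bigr]_A,
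\]
and let $h_j$ and $a_j$ vanish outside $A$. Directly from these formulas,
\begin{equation}\label{size}
|h_j(z)|\leq|z|^{\lambda_j},\qquad
|a_j(\zeta)|\leq2|\zeta|^{-\lambda_j},\qquad
|\sigma_j|(\overline D(R))\leq R^{\lambda_j}.
\end{equation}

\begin{propos}\label{pr:g}
Let $\zeta\in\CC$.
\begin{enumerate}[{\rm (a)}]
\item In the sense of distributions on $\CC$,
\[
\frac1{2\pi}\Delta g(\cdot,\zeta)=\omega_\zeta-\delta_\zeta,\qquad
\frac1{2\pi}\Delta h_j=\sigma_j .
\]
\item On $D(|\zeta|)$ we have $g(\cdot,\zeta)=\sum_ja_j(\zeta)h_j$ and
$\omega_\zeta=\sum_ja_j(\zeta)\sigma_j$.
\item The function $s_\zeta(z):=g(z,\zeta)+\log|z-\zeta|$, extended by continuity
to $z=\zeta$, is subharmonic on $\CC$, and
\[
\log|z-\zeta|\leq s_\zeta(z)\leq\log\bigl(2|z|+2|\zeta|\bigr).
\]
In particular, $C_{g(\cdot,\zeta)}(r)\leq\log4$ for all $r>0$.
\end{enumerate}
\end{propos}

\begin{proof}
The assertions involving $\zeta$ are trivial for $\zeta\in S$, so let $\zeta\in A$.

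(a) Each of the two functions equals $f(\tilde z)$ in its angle and $0$ outside,
where $f$ is harmonic near $\RR$ and vanishes on $\RR$. By Green's formula, its
Laplacian is the Laplacian inside the angle, namely $-2\pi\delta_\zeta$ or $0$,
plus the inner normal derivative times arc length on the sides. The vertex
contributes nothing, because near it the function is $O(|z|^{\kappa_A})$ and its
gradient is $O(|z|^{\kappa_A-1})$. The normal derivative times arc length is
conformally invariant, so the boundary term is $[\partial_yf(t)\dd t]_A$.
Finally, $\partial_yf(t)$ equals $2\Im(t-\tilde\zeta)^{-1}$ for $g$ and
$kt^{k-1}$ for $h_j$.

(b) For $|w|<|\xi|$ and $|t|<|\xi|$, the Taylor series of $\log(1-x)$ and
$(1-x)^{-1}$ give
\[
\log\Bigl|\frac{1-w/\bar\xi}{1-w/\xi}\Bigr|=-\sum_{k\geq1}\frac2k\Im\xi^{-k}\,\Im w^k,
\qquad
\frac1{t-\xi}=-\sum_{k\geq1}\xi^{-k}t^{k-1}.
\]
Take $w=\tilde z$ and $\xi=\tilde\zeta$.

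(c) The function $s_\zeta$ is continuous, and its Laplacian is
$2\pi\omega_\zeta\geq0$ by (a). Hence it is subharmonic. The lower bound says
that $g\geq0$, and the upper bound is clear for $z\notin A$. Rotate so that
$A\subset\CC\setminus\RR^+$. The Green function increases with the domain, so for
$z\in A$
\[
g(z,\zeta)\leq\log\biggl|\frac{\sqrt z-\overline{\sqrt\zeta}}{\sqrt z-\sqrt\zeta}\biggr|
=\log\frac{\bigl|\sqrt z-\overline{\sqrt\zeta}\bigr|\,\bigl|\sqrt z+\sqrt\zeta\bigr|}{|z-\zeta|}
\leq\log\frac{2|z|+2|\zeta|}{|z-\zeta|}.
\]
The last assertion follows because the mean of $\log|z-\zeta|$ over $|z|=r$ is
$\log\max\{r,|\zeta|\}$.
\end{proof}

\subsection{The harmonic charge}

Fix $p>0$ and $r_0>0$. We delete from the two expansions in
Proposition~\ref{pr:g}(b) the finitely many modes of exponent at most $p$.

\begin{definition}\label{df:G}
For $|\zeta|<r_0$ put $G(\cdot,\zeta):=g(\cdot,\zeta)$ and
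$\Omega_\zeta:=\omega_\zeta$. For $|\zeta|\geq r_0$ put
\[
G(\cdot,\zeta):=g(\cdot,\zeta)-\sum_{\lambda_j\leq p}a_j(\zeta)h_j,\qquad
\Omega_\zeta:=\omega_\zeta-\sum_{\lambda_j\leq p}a_j(\zeta)\sigma_j .
\]
\end{definition}

For $\zeta\in A\setminus D(r_0)$ and $q:=\bigl[\frac{\beta-\alpha}\pi p\bigr]$
this reads
\[
\Omega_\zeta=\Bigl[\frac1\pi\Im\Bigl(\frac1{t-\tilde\zeta}
+\sum_{k=1}^{q}\frac{t^{k-1}}{\tilde\zeta^{k}}\Bigr)\dd t\Bigr]_A
=\Bigl[\frac1\pi\Im\frac{t^q}{\tilde\zeta^{q}(t-\tilde\zeta)}\dd t\Bigr]_A .
\]
This is the harmonic charge of genus $q$ of \cite[Definition 2.1 and 3.4]{KhII}.
By Proposition~\ref{pr:g}(a),
\begin{equation}\label{GO}
\frac1{2\pi}\Delta G(\cdot,\zeta)=\Omega_\zeta-\delta_\zeta,
\qquad\text{while } G(z,\zeta)=0\text{ for all }z\in S .
\end{equation}

\section{Balayage of finite genus of a charge}

\subsection{The swept charge and the Green potential}

Throughout this section $\nu$ is a charge of finite type at order $p$.

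\begin{definition}\label{df:bal}
The \emph{balayage} of $\nu$ onto $S$ and the \emph{Green potential} of $\nu$ are
\[
\nu^{\Bal}:=\int\Omega_\zeta\dd\nu(\zeta),\qquad
V(z):=\int G(z,\zeta)\dd\nu(\zeta).
\]
\end{definition}

Thus $\nu|_S$ stays in place. In each angle, the part of $\nu$ inside $D(r_0)$ is
swept with genus $0$ and the rest with genus
$\bigl[\frac{\beta-\alpha}\pi p\bigr]$. This is the charge prescribed in
\cite[Theorems 6 and 7]{KhII}. For $S=\RR^+$ and $\nu|_{D(r_0)}=0$ it is \eqref{n}.

Call an angle $A$ \emph{critical} if $\frac{\beta-\alpha}\pi p\in\NN$, that is,
if one of its modes has exponent $p$. There are finitely many critical angles.
For each of them put
\[
B_A(r):=\int_{A\cap(D(r)\setminus D(r_0))}\Im(\zeta e^{-i\alpha})^{-p}\dd\nu(\zeta).
\]
The \emph{Blaschke condition of genus $p$} in $A$ is $B_A(r)=O(1)$. Set
\[
\ell(r):=\begin{cases}
1&\text{if this condition holds in every critical angle (or there is none)},\\
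\log r&\text{otherwise}.
\end{cases}
\]
Integration by parts gives, as $r\to+\infty$,
\begin{equation}\label{parts}
\int\limits_{|\zeta|\geq r}\frac{\dd|\nu|}{|\zeta|^{s}}=O(r^{p-s})\quad(s>p),
\qquad
\int\limits_{r_0\leq|\zeta|<r}\frac{\dd|\nu|}{|\zeta|^{s}}=
\begin{cases}O(r^{p-s})&(s<p),\\ O(\log r)&(s=p).\end{cases}
\end{equation}
In particular, $B_A(r)=O(\ell(r))$ in all cases.

\subsection{The splitting formula and the growth of the swept charge}

\begin{propos}\label{pr:split}
For $R\geq r_0/2$ define $c_j=c_j(R)$ by
\[
c_j:=-\int_{D(2R)\setminus D(r_0)}a_j\dd\nu\quad(\lambda_j\leq p),\qquad
c_j:=\int_{\CC\setminus D(2R)}a_j\dd\nu\quad(\lambda_j>p).
\]
Then $\sum_j|c_j|R^{\lambda_j}<+\infty$, and on $\overline D(R)$
\begin{equation}\label{split}
V=\int_{D(2R)}g(\cdot,\zeta)\dd\nu(\zeta)+\sum_jc_jh_j,\qquad
\nu^{\Bal}=\int_{D(2R)}\omega_\zeta\dd\nu(\zeta)+\sum_jc_j\sigma_j .
\end{equation}
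The first formula holds wherever its integral converges absolutely. As
$R\to+\infty$,
\begin{equation}\label{coef}
\sum_{\lambda_j\neq p}|c_j|R^{\lambda_j}=O(R^p),\qquad
\sum_{j}|c_j|R^{\lambda_j}=O\bigl(R^p\ell(R)\bigr).
\end{equation}
\end{propos}

\begin{proof}
Let $p'$ be the least exponent greater than $p$. At a given $\zeta$, only the
modes of one angle have $a_j(\zeta)\neq0$, and their exponents are spaced at
least $1/2$ apart. So for $|\zeta|\geq2R$
\[
\sum_{\lambda_j>p}|a_j(\zeta)|R^{\lambda_j}
\overset{\eqref{size}}{\leq}
2\Bigl(\frac R{|\zeta|}\Bigr)^{p'}\sum_{i\geq0}2^{-i/2}
\leq7\Bigl(\frac R{|\zeta|}\Bigr)^{p'}.
\]
By \eqref{parts}, the integral of this against $|\nu|$ over $|\zeta|\geq2R$ is
finite and is $O(R^p)$. Each of the finitely many modes with $\lambda_j<p$ also
contributes $O(R^p)$, by \eqref{size} and \eqref{parts}. If $j=(A,k)$ and
$\lambda_j=p$, then $c_j=\frac2kB_A(2R)$. This proves \eqref{coef}.

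For $|\zeta|\geq2R$, Proposition~\ref{pr:g}(b) gives on $\overline D(R)$
\[
G(\cdot,\zeta)=\sum_{\lambda_j>p}a_j(\zeta)h_j,\qquad
\Omega_\zeta=\sum_{\lambda_j>p}a_j(\zeta)\sigma_j .
\]
By \eqref{size} and the estimate above, both series can be integrated termwise
over $|\zeta|\geq2R$. Adding the integrals of the expressions in
Definition~\ref{df:G} over $D(2R)$, we obtain \eqref{split}.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorems 3 and 5]{KhII}}]\label{th:charge}
The charge $\nu^{\Bal}$ is well defined and concentrated on $S$, and
$|\nu^{\Bal}|(\overline D(R))=O\bigl(R^p\ell(R)\bigr)$ as $R\to+\infty$.
\end{theorem}

\begin{proof}
Each $\omega_\zeta$ is a probability measure on $S$, and each $\sigma_j$ is
concentrated on $S$. By \eqref{split} and \eqref{size},
\[
|\nu^{\Bal}|(\overline D(R))\leq|\nu|(D(2R))+\sum_j|c_j|R^{\lambda_j}.
\]
Now apply \eqref{coef}.
\end{proof}

\section{Balayage of finite genus of a $\delta$-subharmonic function}

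\subsection{Balayage onto an arbitrary system of rays}\label{ss:main}

\begin{theorem}\label{th:main}
Let $v$ be a $\delta$-subharmonic function on $\CC$ whose Riesz charge $\nu$ is
of finite type at order $p>0$, and let $r_0>0$. Then $v$ has a balayage
\[
v^{\Bal}=v_+-v_-+H
\]
onto $S$ with Riesz charge $\nu^{\Bal}$. Here $H$ is harmonic on $\CC$, and
$v_\pm$ are subharmonic on $\CC$ and harmonic off $S$. As $|z|=r\to+\infty$,
\begin{enumerate}[{\rm (i)}]
\item $v_\pm(z)\leq O\bigl(r^p\ell(r)\bigr)$ if $p\notin\NN$;
\item $v_\pm(z)\leq O\bigl(r^p\ell(r)\log r\bigr)$ if $p\in\NN$.
\end{enumerate}
If, in addition, $C_{v^+}(r)=O(r^{p+\e})$ for every $\e>0$, then $H$ is a
harmonic polynomial of degree at most $[p]$.
\end{theorem}

\begin{proof}
\emph{Step 1: on each disc $D(R)$, $R\geq r_0$, the potential $V$ equals q.e.\ a
$\delta$-subharmonic function with Riesz charge $\nu^{\Bal}-\nu$.}

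We treat the two terms of $V$ in \eqref{split} separately. The series
$f:=\sum_jc_jh_j$ converges uniformly. So $f$ is continuous, vanishes on $S$ and
is harmonic off $S$. Hence $f^+$ and $f^-$ are subharmonic: they are harmonic
near each point where $f\neq0$, and the submean inequality is trivial where
$f=0$. The other term is
\[
\int_{D(2R)}s_\zeta(z)\dd\nu(\zeta)-\int_{D(2R)}\log|z-\zeta|\dd\nu(\zeta).
\]
By Proposition~\ref{pr:g}(c) and (F2), the four integrals against $\nu^+$ and
$\nu^-$ are subharmonic. They are all finite wherever the logarithmic potential
of the restriction of $|\nu|$ to $D(2R)$ is finite, that is, q.e. Thus $V$ is
$\delta$-subharmonic on $D(R)$.

The bound $C_{g(\cdot,\zeta)}\leq\log4$ and the uniform convergence of the series
allow us to apply $\Delta$ under the integral and sum in \eqref{split}. By
Proposition~\ref{pr:g}(a), on $D(R)$
\[
\frac1{2\pi}\Delta V=\int_{D(2R)}(\omega_\zeta-\delta_\zeta)\dd\nu(\zeta)
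+\sum_jc_j\sigma_j\overset{\eqref{split}}{=}\nu^{\Bal}-\nu .
\]

\emph{Step 2: the balayage.}
Let $v_\pm$ be the canonical potentials of the positive and negative variations
of $\nu^{\Bal}$. By Theorem~\ref{th:charge} and (F3), they are harmonic off $S$
and satisfy (i) and (ii). By Step 1, the function $v+V-v_++v_-$ has zero Riesz
charge on every disc $D(R)$. By (F1), it equals q.e.\ a function $H$ harmonic on
$\CC$. Therefore
\[
v^{\Bal}:=v_+-v_-+H=v+V\quad\text{q.e.}
\]
This function is harmonic off $S$ and has Riesz charge $\nu^{\Bal}$. Since $V=0$
on $S$ by \eqref{GO}, it equals $v$ q.e.\ on $S$.

\emph{Step 3: the harmonic term.}
By \eqref{split}, Proposition~\ref{pr:g}(c) and \eqref{coef},
\[
C_{|V|}(R)\leq|\nu|(D(2R))\log4+\sum_j|c_j|R^{\lambda_j}=O\bigl(R^p\ell(R)\bigr).
\]
For a subharmonic $u$ the mean $C_u$ is increasing, so
\begin{equation}\label{abs}
C_{|u|}(R)=2C_{u^+}(R)-C_u(R)\leq2C_{u^+}(R)+O(1).
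\end{equation}
We have $H^+\leq v^++|V|+|v_+|+|v_-|$ q.e. Under the additional hypothesis it
follows that $C_{H^+}(R)=O(R^{p+\e})$ for every $\e>0$. Poisson's formula gives
$H(z)\leq3C_{H^+}(2|z|)=O(|z|^{p+\e})$. By the one-sided Liouville theorem, $H$
is a polynomial of degree at most $[p]$.
\end{proof}

\begin{remark}
When $\CC\setminus S$ is one angle, Theorem~\ref{th:main} contains
\cite[Theorem 7]{KhII}, and for a half-plane it contains
\cite[Theorem 6]{KhII}. Indeed, the bound is always $O(r^p\log^2r)$. If the angle
is not critical, or satisfies the Blaschke condition, the bound is $O(r^p\log r)$
for $p\in\NN$ and $O(r^p)$ for $p\notin\NN$. For a critical angle and
$p\notin\NN$ our bounds save one logarithm. The hypothesis on $C_{v^+}$ holds
whenever $v$ has order at most $p$. This is so whether the order is measured by
the upper bound of $v$, by its Nevanlinna characteristic, or, in view of
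\eqref{abs}, by a representation as a difference of subharmonic functions.
\end{remark}

\begin{remark}
In \cite[Remarks 3.3 and 4.2]{KhII}, genus $0$ is also used in any wide angle $A$
where the classical condition
$\int_{A\setminus D(r_0)}|\Im\tilde\zeta^{-1}|\dd|\nu|<+\infty$ holds.
Theorems~\ref{th:charge} and~\ref{th:main} hold for this variant too. Since
$|\sin k\theta|\leq k|\sin\theta|$, every $a_j$ belonging to $A$ is then
$|\nu|$-integrable outside $D(r_0)$. Delete no modes of $A$ in
Definition~\ref{df:G}, and put $c_j:=\int_{\CC\setminus D(2R)}a_j\dd\nu$ for all
of them. Those with $\lambda_j\leq p$ have $c_j=O(1)$, so \eqref{split} and
\eqref{coef} persist. The proofs of both theorems are unchanged.
\end{remark}

\subsection{The Blaschke condition in terms of the function}\label{ss:akh}

The equivalence in Theorem~A(iii) is a special case of the next statement, which
is contained in \cite[Proposition 4.1]{KhII}. We prove it by the usual argument
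for Carleman's formula (cf.\ \cite[Ch.~V]{Levin}), with a smooth cutoff.

\begin{propos}\label{pr:akh}
Let $v$ be a difference of two subharmonic functions of finite type at order $p$,
with Riesz charge $\nu$. Let $A$ be a critical angle and
$q:=\frac{\beta-\alpha}\pi p$. Then, as $r\to+\infty$,
\[
\int_{r_0}^r\frac{v(te^{i\alpha})+(-1)^{q-1}v(te^{i\beta})}{t^{p+1}}\dd t
=-\frac{2\pi}p\,B_A(r)+O(1).
\]
\end{propos}

\begin{proof}
We may assume that $v$ is subharmonic and $\alpha=0$. By Jensen's formula $\nu$
is of finite type. For $|z|\leq2R$, the Poisson--Jensen formula in $D(4R)$ gives
\[
|v(z)|\leq3C_{|v|}(4R)+\int_{D(4R)}\log\frac{8R}{|z-\zeta|}\dd\nu(\zeta).
\]
Integrating and using \eqref{abs}, we obtain, uniformly in $\theta$ and
$R\geq r_0/2$,
\begin{equation}\label{seg}
\int_R^{2R}|v(te^{i\theta})|\dd t=O(R^{p+1}).
\end{equation}

Let $\chi$ be a smooth radial function equal to $1$ for $r_0\leq|z|\leq r$ and to
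$0$ outside $r_0/2<|z|<2r$. Take it independent of $r$ on the inner annulus, and
a dilate of a fixed function on the outer one. The function $\psi:=\Im z^{-p}$ is
harmonic in $A$ and vanishes on its sides. Its inner normal derivatives there are
$-pt^{-p-1}$ and $(-1)^qpt^{-p-1}$. Green's formula, applied to mollifications of
$v$, gives in the limit
\[
2\pi\int_A\chi\psi\dd\nu=\iint_Av\,\Delta(\chi\psi)\dd x\dd y
-p\int_0^{+\infty}\chi(t)\,\frac{v(t)+(-1)^{q-1}v(te^{i\beta})}{t^{p+1}}\dd t .
\]
In $A$, the function $\Delta(\chi\psi)$ vanishes outside the two annuli, and it
is $O(r^{-p-2})$ on the outer one. So the area integral is $O(1)$ by \eqref{seg}.
In the other two integrals, replace $\chi$ by the indicator of
$\{r_0\leq|z|<r\}$. This changes them by $O(1)$, by \eqref{seg} and the finite
type of $\nu$.
\end{proof}

\subsection{Proofs of Theorems A and B}\label{ss:rayproof}

Let $S=\RR^+$. There is a single angle, and its exponents are $k/2$, $k\in\NN$.
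In both theorems $\nu$ is of finite type by Jensen's formula, and
$C_{v^+}(r)=O(r^p)$ by \eqref{abs}. Hence Theorem~\ref{th:main} applies, and $H$
is a polynomial of degree at most $m:=[p]$.

\begin{proof}[Proof of Theorem A]
Absorb $H$ into $v_+$. For $p\notin\NN$, all the bounds follow from
Theorem~\ref{th:main}(i), and the equivalence in (iii) follows from
Proposition~\ref{pr:akh}. For $p\in\NN$, the mode of exponent $p$ has
$h_j=\Im z^p$ on all of $\CC$, so $\sigma_j=0$. Then \eqref{split} and the first
estimate in \eqref{coef} show that $\nu^{\Bal}$ is of finite type, and (F3)
gives (i).
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $R=r_0/2$ in \eqref{split}. Since $\nu$ vanishes on $D(r_0)$, only modes with
$\lambda_j\geq p'>p$ remain. By \eqref{size},
$|\nu^{\Bal}|([0,t])=O(t^{p'})$ as $t\to0$. Thus the kernel $K_m$ can be used on
all of $\RR^+$ in the canonical potentials, at the cost of a harmonic polynomial
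of degree at most $m$. Theorem~\ref{th:main} now gives, for almost all $x>0$,
\[
v(x)=\int_0^{+\infty}K_m(x,t)\dd n(t)+P(x),\qquad\deg P\leq m,
\]
with an absolutely convergent integral. Integrate by parts over $(0,x-\e)$ and
$(x+\e,+\infty)$, using
\[
\partial_tK_m(x,t)=\frac{x^{m+1}}{t^{m+1}(t-x)} .
\]
The boundary term at $0$ vanishes because $K_m=O(t^{-m}+|\log t|)$ and
$n(t)=O(t^{p'})$ there. The term at infinity vanishes because $K_m=O(t^{-m-1})$
and $n(t)=O(t^p\log t)$. The terms at $x\pm\e$ sum to
$(n(x-\e)-n(x+\e))\log\e+o(1)$. This tends to $0$ at every point where $n$ is
differentiable, hence almost everywhere. So for almost all $x>0$
\[
\frac{v(x)}{x^p}=x^{m+1-p}\;\pv\int_0^{+\infty}\frac{n(t)}{t^{m+1}(x-t)}\dd t
+\frac{P(x)}{x^p}.
\]
The last term has a finite limit at infinity, and a null set can be added to any
exceptional set. The criterion follows.
\end{proof}

\begin{thebibliography}{99}

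\bibitem{Kha91} B.~N.~Khabibullin, \emph{Balayage on a system of rays and entire
functions of completely regular growth}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{55}:1 (1991), 184--202; English transl., Math. USSR-Izv. \textbf{38}:1
(1992), 179--197.

\bibitem{KhI} B.~N.~Khabibullin, A.~V.~Shmeleva, \emph{Balayage of measures and
subharmonic functions to a system of rays. I. The classical case}, Algebra i
Analiz \textbf{31}:1 (2019), 156--210; English transl., St. Petersburg Math. J.
\textbf{31} (2020), 117--156; arXiv:1811.10387.

\bibitem{KhII} B.~N.~Khabibullin, A.~V.~Shmeleva, Z.~F.~Abdullina, \emph{Balayage
of measures and subharmonic functions to a system of rays. II. Balayages of
finite genus and growth regularity on a single ray}, Algebra i Analiz
\textbf{32}:1 (2020), 208--243; arXiv:1811.10389. Statement numbers refer to the
arXiv version.

\bibitem{KhIII} B.~N.~Khabibullin, A.~E.~Egorova, \emph{Balayage of measures and
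subharmonic functions on a system of rays. III. Growth of entire functions of
exponential type}, arXiv:1903.00887.

\bibitem{Kh22} B.~N.~Khabibullin, \emph{Balayage of charge distributions and
subharmonic functions onto a strip}, arXiv:2204.07461.

\bibitem{Nev} R.~Nevanlinna, \emph{\"Uber die Eigenschaften meromorpher
Funktionen in einem Winkelraum}, Acta Soc. Sci. Fenn. \textbf{50}:12 (1925).

\bibitem{Gov} N.~V.~Govorov, \emph{Riemann's Boundary Problem with Infinite
Index}, Birkh\"auser, Basel, 1994.

\bibitem{FS} M.~Finkelstein, S.~Scheinberg, \emph{Kernels for solving problems of
Dirichlet type in a half-plane}, Adv. Math. \textbf{18} (1975), 108--113.

\bibitem{YM} H.~Yoshida, I.~Miyamoto, \emph{Solutions of the Dirichlet problem on
a cone with continuous data}, J. Math. Soc. Japan \textbf{50}:1 (1998), 71--93.

\bibitem{Rans} T.~Ransford, \emph{Potential Theory in the Complex Plane},
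Cambridge Univ. Press, 1995.

\bibitem{HK} W.~K.~Hayman, P.~B.~Kennedy, \emph{Subharmonic Functions}, Vol.~1,
Academic Press, London, 1976.

\bibitem{Az} V.~Azarin, \emph{Growth Theory of Subharmonic Functions},
Birkh\"auser, Basel, 2009.

\bibitem{Levin} B.~Ya.~Levin, \emph{Distribution of Zeros of Entire Functions},
Amer. Math. Soc., Providence, RI, 1980.

\end{thebibliography}

\end{document}
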